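# The multiplicative group of a compositum of algebraically closed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bays and Zilber proved a Kummer-theoretic finiteness theorem over composita of algebraically closed fields from an independent system. They asked whether independence can be dropped for fields of finite transcendence degree. We show that it can be dropped for two fields and cannot for three or more. The obstruction is an explicit divisible group Θ of theta values. We prove that the multiplicative group modulo Θ is free for any three such fields, and for any number of them whose pairwise intersections coincide. This gives a necessary and sufficient form of the finiteness theorem. For independent systems of any cardinality, we strengthen "locally free" to "free".

## 1. Introduction

We work in a large algebraically closed field $\Omega$ of characteristic $p\ge0$, with group of roots of unity $\mu$. Put $R=\mathbb Z[1/p]$ if $p>0$ and $R=\mathbb Z$ if $p=0$. Let $L_1,\dots,L_n$ be algebraically closed subfields, and put
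$$k=\bigcap_iL_i,\qquad K_0=L_1\cdots L_n,\qquad H=L_1^\times\cdots L_n^\times .$$
Throughout, $K$ is the perfect closure of a finitely generated extension of $K_0$. We write $\overline E$ and $E^{\rm per}$ for the algebraic and perfect closures of a field $E$.

A *division system* below a tuple $\mathbf b$ in $\Omega^\times$ is a compatible system of roots $(\mathbf b^{1/r})_{r\ge1}$. It generates a group $\mathbf b^{\mathbb Q}$. Division systems below $\mathbf b$ are *finitely determined* over $E$ if, for some $m$, any two with the same $\mathbf b^{1/m}$ are conjugate over $E$. The $L_i$ are *from an independent system* if they are the algebraic closures of subsets of one algebraically independent set.

### Previous results

Bays and Zilber [BZ, Theorem 2.3, Propositions 2.4 and 2.5] proved the following for fields from an independent system.

* The $R$-module $K^\times/H$ is locally free, that is, its submodules of finite rank are free. It is free if $K$ is countable or $n=1$.
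* **(FD)** If $(\mathbf a,\mathbf b)$ is multiplicatively independent over $H$, and a division system below $\mathbf a$ is fixed, then division systems below $\mathbf b$ are finitely determined over $K_0(\mathbf a^{\mathbb Q})$.

This is the algebraic theorem behind their categoricity results. Zilber [Z, Theorem 2] had asserted (FD) for arbitrary $L_i$ of finite transcendence degree in characteristic zero, but the proof had a gap. Whether the assertion is true is asked in [BZ, Remark 2.1].

Later work extended the case $n=1$ to semiabelian varieties [BGH], and obtained categoricity by model-theoretic methods, also for other groups [BHHKK, BHP]. Abelian extensions of a compositum of two linearly disjoint fields are studied in [JT]. I know of no earlier answer to the question.

### New results

A *theta datum* consists of:

* abelian varieties $A_i$ over $k$, with line bundles $\mathcal M_i$ defined over $k$;
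* points $P_i\in A_i(L_i)$, and nonzero $L_i$-rational vectors $s_i$ in the fibre of $\mathcal M_i$ at $P_i$;
* an abelian subvariety $B\subseteq\prod A_i$ over $k$ containing $P=(P_1,\dots,P_n)$;
* a trivialisation $t$ of $(\mathcal M_1\boxtimes\dots\boxtimes\mathcal M_n)|_B$ over $k$.

Its *value* is $(s_1\otimes\dots\otimes s_n)/t(P)\in K_0^\times$. Let $\Theta$ be the set of all values. It is a divisible group containing $H$ (Lemma 2.1).

**Theorem A.** *Assume one of the following.*

* *(a) $n\le3$, and the $L_i$ have finite transcendence degree over $k$.*
* *(b) $L_i\cap L_j=k$ for all $i\ne j$, and the $L_i$ have finite transcendence degree over $k$.*
* *(c) The $L_i$ are from an independent system, of any cardinality.*

*Then $K^\times/\Theta$ is a free $R$-module. In particular $\Theta$ is the largest divisible subgroup of $K^\times$. In case (c), $\Theta=H$.*

Case (b) allows algebraic dependence among the fields. For example, it covers every finite family of distinct algebraically closed fields of transcendence degree one over $k$.

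**Corollary B.** *Assume (a), (b) or (c). Let $\mathbf a,\mathbf b$ be finite tuples in $\Omega^\times$, and fix a division system below $\mathbf a$. Division systems below $\mathbf b$ are finitely determined over $K_0(\mathbf a^{\mathbb Q})$ if and only if $\mathbf b$ is multiplicatively independent over $\Theta\cdot\mathbf a^{\mathbb Q}$. In particular, (FD) holds if and only if $\Theta=H$.*

Call the $L_i$ *linked* if there are an abelian variety $A$ over $k$ and points $P_i\in A(L_i)$, not all in $A(k)$, with $\sum P_i=0$.

**Theorem C.**

1. *If the $L_i$ are not linked, then $\Theta=H$. This is always so for $n\le2$.*
2. *In case (b), if the $L_i$ are linked and $k$ is not algebraic over a finite field, then $\Theta/H$ is an infinite-dimensional $\mathbb Q$-vector space.*
3. *Let $\lambda,\nu$ be algebraically independent over $\mathbb Q$, let $x_1,x_2,x_3$ be the roots of*
$$x^3+x+1=(\lambda x+\nu)^2,$$
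*and let $L_i=\overline{\mathbb Q(x_i)}$. Then all roots of $\nu-1$ lie in $L_1L_2L_3$, but no positive power of $\nu-1$ lies in $L_1^\times L_2^\times L_3^\times$.*

*Consequently, in each characteristic, (FD) holds for all $n$-tuples of algebraically closed fields of finite transcendence degree if and only if $n\le2$.*

This answers the question of Bays and Zilber. I do not determine $K^\times$ for $n\ge4$ outside cases (b) and (c).

The proofs use several known devices. The alternating chain in §4 is standard in stability theory, and its use here is similar in spirit to Gabber's argument in [BGH]. The commutator argument in §6 comes from the theory of subdirect products [BM], and weights on fundamental groups go back to Deligne and Morgan. The induction in §7 follows the pattern of Shelah's excellence arguments.

## 2. Theta values

**Lemma 2.1.** *$\Theta$ is a divisible subgroup of $K_0^\times$ containing $H$.*

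*Proof.* Products and duals of data show that $\Theta$ is a group. Taking all $A_i=0$ gives $H\subseteq\Theta$. Modulo $H$, a value does not depend on the choice of the $s_i$ and $t$.

Let $\theta$ be the value of a datum, and let $r\ge1$. Choose $Q\in B(\Omega)$ with $2rQ=P$. Then $Q_i\in A_i(L_i)$, since $L_i$ is algebraically closed. The theorem of the cube gives
$$[2r]^*\mathcal M_i\cong\mathcal N_i^{\,r},\qquad \mathcal N_i=\mathcal M_i^{2r+1}\otimes[-1]^*\mathcal M_i^{2r-1}.$$
The bundle $\boxtimes\,\mathcal N_i$ is trivial on $B$, so the $\mathcal N_i$ and $Q_i$ give a value $\theta'$. The original datum pulled back by $[2r]$ has value $\theta$ at $Q$. Hence $\theta\in H\theta'^{\,r}$. Since $H$ is divisible, $\theta$ is an $r$-th power in $\Theta$. ∎

Both $H$ and $\Theta$ are divisible and contain $\mu$, so they contain all roots of their elements. Both are stable under $k$-automorphisms preserving each $L_i$.

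## 3. Reduction to a statement about characters

In §§3–6 the $L_i$ have finite transcendence degree over $k$.

A *level* of $K$ is a subfield $F$, finitely generated over $k$, such that $K=(FK_0)^{\rm per}$ and $F_i:=F\cap L_i$ has algebraic closure $L_i$ for each $i$. Levels exist, and finite extensions of levels inside $K$ are levels. Note that $F_i$ is algebraically closed in $F$.

Put $G=\operatorname{Aut}(\overline F/F)$. Let $N_i$ be the normal subgroup fixing $L_i$ pointwise, and let $N=\bigcap N_i$. Then
$$G_i:=G/N_i=\operatorname{Aut}(L_i/F_i),\qquad G/N=\operatorname{Gal}(K/F^{\rm per}).$$

A *character* is a continuous homomorphism to the discrete group $\mu$. We write characters additively. By Kummer theory, the characters of $G$ are the maps $\chi_u(\sigma)=\sigma u/u$, where $u$ has a positive power in $F^\times$. We have $\chi_u=0$ exactly when $u\in F^{\rm per}$. Every character of $G_i$ comes from some $u\in L_i^\times$.

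On a smooth model $U$ of $F$, define
$$\partial\chi_u=\operatorname{div}(u)\in\operatorname{Div}(U)\otimes\mathbb Q/R.$$
By purity, $\chi_u$ factors through $\pi_1(U)$ exactly when $\partial\chi_u=0$.

Our aim is to prove the following for every level $F$.

> **(∗)** There are $m\ge1$ and a finite extension $F'/F$ such that, for every character $\chi$ of $G/N$, the restriction of $m\chi$ to $\operatorname{Aut}(\overline F/F')$ equals $\chi_\theta$ for some $\theta\in\Theta$ with a positive power in $F'$.

### Open models

An *open model* of $F$ consists of smooth $k$-varieties $U,V_i$ with function fields $F,F_i$, and flat morphisms $f_i:U\to V_i$ inducing the inclusions, such that:

* **(M1)** for each prime divisor $Z$ of $V_i$, the divisor $f_i^*Z$ is a prime divisor times a unit of $R$;
* **(M2)** $\operatorname{Pic}V_i$ is divisible.

Open models exist. After a finite purely inseparable extension of $F_i$, the extension $F/F_i$ becomes regular, and so spreads out to a flat morphism with geometrically integral fibres. Valuations extend uniquely to purely inseparable extensions, with $p$-power ramification index. This gives (M1) over an open subset of $V_i$.

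On a normal projective variety, algebraically trivial divisor classes form a divisible group, and the quotient by them is finitely generated (the Néron–Severi theorem, [L, Chapter 6]). Removing the supports of generators gives (M2).

After shrinking the $V_i$, replace $U$ by $\bigcap f_i^{-1}V_i$. Then delete from each $V_i$ the finitely many prime divisors whose preimage has become empty. This procedure preserves (M1) and (M2).

A prime divisor of $U$ is *$i$-vertical* if it is of the form $f_i^{-1}Z$. Otherwise, by flatness, it dominates $V_i$. Its valuation is then trivial on $F_i$, so its inertia groups lie in $N_i$. Call it *horizontal* if it is vertical for no $i$. Characters of $G/N$ are unramified at horizontal divisors.

### Projective models

A *projective model* above $(U,V_i)$ consists of:

* smooth projective varieties $X,Y_i$ whose function fields are finite extensions of $F,F_i$ in $\Omega$, with $k(Y_i)\subseteq k(X)$;
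* morphisms $f_i:X\to Y_i$ inducing these inclusions;
* dense open sets $U'\subseteq X$ and $V_i'\subseteq Y_i$ with strict normal crossings complements, such that $f_i(U')\subseteq V_i'$ and the natural maps $U'\to U$ and $V_i'\to V_i$ are morphisms.

These exist by de Jong's theorem [dJ, Theorem 4.1], applied first to the $V_i$ and then to a model of the compositum. We may also require $V_i'\to V_i$ to factor through any given dominant generically finite $V_i''\to V_i$.

Fix a point of $U'(k)$, and use it and its images as base points. Let $a:X\to A$ and $a_i:Y_i\to A_i$ be the Albanese maps, and $\alpha_i:A\to A_i$ the induced homomorphisms. Recall that $a^*$ and $a_i^*$ are bijective on the groups $\operatorname{Pic}^0$.

**Lemma 3.1.** *Let $\mathcal M_i\in\operatorname{Pic}A_i$ with $\bigotimes\alpha_i^*\mathcal M_i$ trivial, and let $D_i$ be divisors with $\mathcal O(D_i)\cong a_i^*\mathcal M_i$. Then $\sum f_i^*D_i=\operatorname{div}\theta$ for some $\theta\in\Theta\cap k(X)$.*

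*Proof.* The divisor is principal, say $\operatorname{div}\theta$. Let $B$ be the image of $A$ in $\prod A_i$. The bundle $(\boxtimes\mathcal M_i)|_B$ becomes trivial on $A$. By Poincaré reducibility it becomes trivial after an isogeny, so it has finite order $d$.

Take the bundles $\mathcal M_i^d$, the images $P_i$ of the generic points of the $Y_i$, and the canonical rational sections of the $\mathcal O(dD_i)$. The value of this datum is a constant multiple of $\theta^d$. So $\theta\in\Theta$. ∎

**Lemma 3.2.** *For each level $F$, the image $W_F$ of $(F^{\rm per})^\times$ in $K^\times/\Theta$ is a free $R$-module.*

*Proof.* Orders of vanishing at horizontal divisors map $(F^{\rm per})^\times$ to a free $R$-module. If $g\in\Theta\cap F^{\rm per}$, all roots of $g$ lie in $K$, so their horizontal orders lie in $R$. Hence the horizontal orders of $g$ vanish, and the map factors through $W_F$. Its image is free and $W_F$ is torsion-free. It therefore suffices to show that its kernel in $W_F$ is finitely generated.

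By (M1), this kernel is generated over $R$ by functions $g\in F^\times$ whose divisor on $U$ is a sum of pullbacks of divisors on the $V_i$. On a fixed projective model, such a $g$ satisfies
$$\operatorname{div}g=D_\infty+\sum f_i^*D_i,$$
with $D_i\in\operatorname{Div}Y_i$ and $D_\infty$ supported on $X\setminus U'$.

Let $\mathcal E$ be the group of all such tuples $(D_\infty,D_1,\dots,D_n)$ for which the right side is principal. It maps to $\Omega^\times/\Theta$. Consider the subgroup where $D_\infty=0$ and all $D_i$ are algebraically trivial. It maps to $1$ by Lemma 3.1, and the quotient of $\mathcal E$ by it is finitely generated by the Néron–Severi theorem. So $\mathcal E$ has finitely generated image. ∎

**Proposition 3.3.** *If every level satisfies (∗), then $M=K^\times/\Theta$ is free.*

*Proof.* Fix a level $F$ and put $\Gamma=G/N$. Then $M$ is a torsion-free discrete $\Gamma$-module. We first show that $M^\Gamma$ is free.

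If the class of $u$ is invariant, multiplying the conjugates of $u$ gives $u^d\in\Theta\cdot(F^{\rm per})^\times$ for some $d\geq 1$. After changing $u$ by an element of $\Theta$, a positive power of $u$ lies in $F$. By (∗), $u^m\in\Theta\cdot(F'^{\,\rm per})^\times$. Taking the norm from $F'^{\,\rm per}$ to $F^{\rm per}$ shows that a fixed positive integer multiplies $M^\Gamma$ into $W_F$. So $M^\Gamma$ is free by Lemma 3.2. Changing the level shows that $M^{\Gamma'}$ is free for every open subgroup $\Gamma'$.

We now show by induction on the cardinal $\kappa$ that $M^\Delta$ is free whenever $\Delta=\bigcap_{\beta<\kappa}\Gamma_\beta$ with each $\Gamma_\beta$ open and normal. The finite case is done. For infinite $\kappa$, put
$$\Delta_\gamma=\bigcap_{\beta<\gamma}\Gamma_\beta,\qquad M_\gamma=M^{\Delta_\gamma}\qquad(\gamma<\kappa).$$
By compactness, the $M_\gamma$ form a continuous chain with union $M^\Delta$. Each is free by induction. The map $x\mapsto(\sigma x-x)_\sigma$, with $\sigma$ ranging over the finite group $\Delta_\gamma/\Delta_{\gamma+1}$, embeds $M_{\gamma+1}/M_\gamma$ in a finite power of $M_{\gamma+1}$. So all successive quotients are free, and $M^\Delta$ is free. Finally take $\Delta=1$. ∎

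## 4. Two subfields

For a field $E\supseteq k$, the group $H^2(E,\mu)$ is the prime-to-$p$ part of the Brauer group. We use the following fact.

> **(Br)** If $E'/E$ is finitely generated, the kernel of $H^2(E,\mu)\to H^2(E',\mu)$ has finite exponent.

Indeed, the kernel is zero for a purely transcendental extension, and is killed by the degree for a finite extension.

**Lemma 4.1.** *Let $E$ be finitely generated over an algebraically closed field $k'$. Let $E_1,E_2$ be intermediate fields with $\overline{E_1}\cap\overline{E_2}=k'$.*

1. *The pointwise stabilisers of $\overline{E_1}$ and $\overline{E_2}$ generate an open subgroup of $\operatorname{Aut}(\overline E/E)$.*
2. *One positive integer kills all pairs $\beta_1\in H^2(E_1,\mu)$, $\beta_2\in H^2(E_2,\mu)$ having the same image in $H^2(E,\mu)$.*

*Proof.* Write $E=k'(\mathbf x)$, and let $\epsilon(j)$ alternate between $1$ and $2$. Define $k'$-embeddings $\sigma_j:\overline E\to\Omega$, starting with the inclusion $\sigma_0$. Choose $\sigma_{j+1}$ to agree with $\sigma_j$ on $\overline{E_{\epsilon(j)}}$, with image algebraically independent from $\mathbf x$ over $\sigma_j\overline{E_{\epsilon(j)}}$.

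Put $d_j=\operatorname{trdeg}(\mathbf x/\sigma_j\overline E)$. Then
$$d_{j+1}=\operatorname{trdeg}\bigl(\mathbf x/\sigma_j\overline{E_{\epsilon(j)}}\bigr)\ge d_j.$$
Choose $r\ge1$ with $d_r=d_{r+1}$, and put $C=\sigma_r\overline E$. The tuple $\mathbf x$ has the same transcendence degree over $C$, over $\sigma_r\overline{E_1}$ and over $\sigma_r\overline{E_2}$. Its locus over $C$ is therefore defined over both subfields, and so over their intersection $k'$. Thus $E$ and $C$ are linearly disjoint over $k'$.

Let $\widetilde E$ be the compositum of $C$ and $\sigma_0E,\dots,\sigma_rE$. It is finitely generated over $EC$.

(1) The two stabilisers are closed and normal. Let $E'/E$ be a finite Galois extension fixed by both. For each $i$, the field $E'$ is generated over $E$ by elements of $\overline{E_i}$. Hence $\widetilde E\,\sigma_j(E')=\widetilde E\,\sigma_{j+1}(E')$ for all $j<r$. Since $\sigma_rE'\subseteq C$, we get $E'\subseteq\widetilde E$. So $[E':E]=[E'C:EC]$ is bounded by the degree of the algebraic closure of $EC$ in $\widetilde E$, which is finite.

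(2) Let $\beta\in H^2(E,\mu)$ be the common image. The classes $\sigma_j\beta$ all agree in $H^2(\widetilde E,\mu)$, and the last is zero because $C$ is algebraically closed.

The map $H^2(E,\mu)\to H^2(EC,\mu)$ is injective. Indeed, a class in its kernel dies on a dense open subset of $T\times_{k'}E$ for some $k'$-variety $T$, and this subset has an $E$-point. Now apply (Br) to $\widetilde E/EC$ and to $E/E_i$. ∎

Put $L_{ij}=L_i\cap L_j$. This field is $G$-stable, so it is algebraic over $F\cap L_{ij}$, and $G$ maps onto $\operatorname{Aut}(L_{ij}/F\cap L_{ij})$. Lemma 4.1(1), with $k'=L_{ij}$ and $E=Fk'$, gives the following.

**Corollary 4.2.** *$N_iN_j$ has finite index in the subgroup of $G$ fixing $L_{ij}$ pointwise.*

## 5. Proof of Theorem A(a)

We show that a fixed multiple of every character $\chi$ of $G/N$ is a sum of characters of the $G_i$. This gives (∗), with $\theta\in H$. By repeating fields we may assume $n=3$. "Fixed" always means independent of $\chi$, and commutator subgroups are taken closed.

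Recall that an invariant character of a closed normal subgroup extends to the whole group exactly when its transgression, a class in $H^2$ of the quotient, vanishes. The transgression always inflates to zero on the whole group.

**Step 1: removing the third field.** Let $S,T,J$ be the images in $G_3$ of $N_1$, $N_2$, $N_1\cap N_2$. Then $[S,T]\subseteq J\subseteq S\cap T$. The character $\chi$ induces a $G_3$-invariant character $\psi$ of $J=(N_1\cap N_2)/N$. It kills $[S,T]$, since that group is the image of $[N_1,N_2]$.

By Corollary 4.2, $S$ and $T$ have finite index in the subgroups of $G_3$ fixing $L_{13}$ and $L_{23}$ respectively. Since $L_{13}\cap L_{23}=k$, Lemma 4.1(1) shows that $ST$ is open in $G_3$.

The group $(S\cap T)/[S,T]$ is central in $ST/[S,T]$. Extend $\psi$ to a character $\psi'$ of this group. Its transgression is the class of a central extension by $\mu$ of
$$ST/(S\cap T)=ST/S\times ST/T,$$
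in which the preimages of the two factors commute. The class is therefore of the form $\beta_1-\beta_2$, with $\beta_1\in H^2(ST/S,\mu)$ and $\beta_2\in H^2(ST/T,\mu)$. The inflations of $\beta_1$ and $\beta_2$ to $ST$ agree.

The maps from $ST/S$ and $ST/T$ to the absolute Galois groups of $F\cap L_{13}$ and $F\cap L_{23}$ have finite kernel and open image. Fix open subgroups $O_1,O_2$ on which they are injective. Then $O_j$ is the absolute Galois group of a finite separable extension $E_j$ of $F\cap L_{j3}$. The preimage of $O_1\times O_2$ in $ST$ is the absolute Galois group of a finite extension $E$ of $F_3$ containing $E_1$ and $E_2$.

By Lemma 4.1(2), a fixed integer kills the restrictions $\beta_j|_{O_j}$. By corestriction, a fixed integer $m$ kills the $\beta_j$. So $m\psi'$ extends to a character of $ST$. Compose it with the transfer to obtain a character $\chi_3$ of $G_3$. Since $\psi$ is $G_3$-invariant, $\chi_3|_J=[G_3:ST]\,m\psi$. Hence $[G_3:ST]\,m\chi-\chi_3$ kills $N_1\cap N_2$.

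**Step 2: removing the second field.** We may now assume that $\chi$ kills $N_1\cap N_2$. It induces an invariant character of the image $S_2$ of $N_1$ in $G_2$. The transgression lies in $H^2(G_2/S_2,\mu)$ and inflates to zero on $G_2$.

By Corollary 4.2, a fixed open subgroup of $G_2/S_2$ maps isomorphically onto the absolute Galois group of a finite extension of $F\cap L_{12}$. By (Br) and corestriction, a fixed integer $m'$ kills the transgression. So there is a character $\chi_2$ of $G_2$ such that $m'\chi-\chi_2$ kills $N_1$, and is therefore a character of $G_1$.

Proposition 3.3 completes the proof. ∎

## 6. Proof of Theorem A(b)

Assume (b). By §5 we may assume $n\ge3$. By Corollary 4.2, $N_iN_j$ is open in $G$ for $i\ne j$. The letter $\ell$ denotes a prime different from $p$.

**Lemma 6.1.** *The open model can be chosen so that no prime divisor is vertical for two indices.*

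*Proof.* It suffices to show that, for $i\neq j$, the set $\Sigma$ of divisors that are both $i$-vertical and $j$-vertical is finite. Fix $\ell$. By (M1) and (M2), for each $Z\in\Sigma$ there are $h_Z\in F_i^\times$ and $h'_Z\in F_j^\times$ whose divisors on $U$ are congruent to $Z$ modulo $\ell$.

The rule $Z\mapsto h_Z/h'_Z$ defines a linear map from $\bigoplus_\Sigma\mathbb F_\ell$ to the finite group $H^1(U,\mu_\ell)\subseteq F^\times/F^{\times\ell}$. The rule $Z\mapsto h_Z$ embeds its kernel in the character group of $G/N_iN_j$, which is also finite. So $\Sigma$ is finite. ∎

Fix such an open model. For a projective model above it, define:

* $\Pi_i$, the largest pro-$\ell$ quotient of $\pi_1(V_i')$ of nilpotency class at most $n$;
* $I_i\subseteq\Pi_i$, the closed normal subgroup generated by commutators and inertia along $Y_i\setminus V_i'$;
* $W_i=[\Pi_i,I_i]$.

Thus $\Pi_i/I_i$ is the largest abelian pro-$\ell$ quotient of $\pi_1(Y_i)$. Call a character of $\pi_1(U')$ of $\ell$-power order *admissible* if it kills the kernel of $\pi_1(U')\to\prod\Pi_i$.

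**Lemma 6.2.** *There is a projective model on which, for every $\ell$, every character $\chi$ of $G/N$ that has $\ell$-power order and is unramified on $U$ becomes admissible.*

*Proof.* Let $G_i'\subseteq G_i$ be the intersection of the images of the $N_j$ for $j\ne i$. It is open. Let $V_i''$ be the smooth locus of the normalisation of $V_i$ in the corresponding separable extension. Choose a projective model with $V_i'\to V_i$ factoring through $V_i''$.

Given $\chi$, let $T_i$ be the image in $G_i$ of $\ker\chi\cap\bigcap_{j\ne i}N_j$. It is closed and normal. If $\sigma\in G$ has image in $T_i$ for every $i$, then modulo $N$ it is a product of $n$ elements of $\ker\chi$. So $\chi$ factors through the image of $G$ in $\prod G_i/T_i$.

Take $n-1$ elements of $G_i'$, and lift them to the $n-1$ groups $N_j$ ($j\ne i$), one to each. The iterated commutator of the lifts lies in all these $N_j$. It also lies in $\ker\chi$, because $n-1\ge2$. Hence the image of $G_i'$ in $G_i/T_i$ is nilpotent of class at most $n-2$.

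Let $Z$ be a prime divisor of $V_i$. An inertia group at $f_i^{-1}Z$ lies in $\ker\chi$, and by Lemma 6.1 it lies in every $N_j$ with $j\ne i$. By (M1) it maps onto the quotient $\mathbb Z_\ell(1)$ of an inertia group at $Z$. So inertia at $Z$ has image of order prime to $\ell$ in $G_i/T_i$.

A nilpotent profinite group is the product of its Sylow subgroups. Let $Q_i$ be the $\ell$-part of the image of $G_i'$ in $G_i/T_i$. By purity, $Q_i$ is a quotient of $\pi_1(V_i'')$, so $\pi_1(V_i')\to Q_i$ factors through $\Pi_i$. The absolute Galois group of $k(X)$ has nilpotent image in $\prod G_i/T_i$. On this group $\chi$, having $\ell$-power order, factors through the image in $\prod Q_i$. So $\chi$ is admissible. ∎

**Lemma 6.3.** *For each projective model there is $m\geq 1$, independent of $\ell$, such that for every admissible $\chi$:*

1. *$m\chi$ kills the kernel of $\pi_1(U')\to\prod\Pi_i/W_i$;*
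2. *if $\chi$ is unramified on $X$, then $m\chi$ kills the kernel of $\pi_1(U')\to\prod\Pi_i/I_i$.*

*Proof.* Choose a finitely generated normal subring of $k$ over whose fraction field the model, base point, boundary components and Albanese maps are defined. Localise it so that $A$ and the $A_i$ extend to abelian schemes. Take a closed point with residue field $\mathbb F_q$, and extend a Frobenius element there to an automorphism $\phi$ of $k$. It acts compatibly on all the fundamental groups. We treat the primes $\ell\nmid q$. If $p=0$, a second closed point of different residue characteristic covers the remaining prime.

Consider families, indexed by $\ell$, of abelian pro-$\ell$ groups with an action of $\phi$. Say that a family *has weights in* $J\subseteq\mathbb Z$ if it is killed by $c\,P(\phi)$, where:

* the integer $c\ge1$ and the monic polynomial $P\in\mathbb Z[T]$ are independent of $\ell$;
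* each complex root of $P$ has absolute value $q^{j/2}$ for some $j\in J$.

This property passes to subquotients and extensions, and weights add under tensor products. A family having weights in each of two disjoint sets is killed by one positive integer, by taking a resultant.

For a smooth projective variety, the largest abelian pro-$\ell$ quotient of $\pi_1$ is an extension of the Tate module of the Albanese variety by a finite group. That finite group is dual to the $\ell$-primary torsion of the Néron–Severi group. By Weil's theorem the quotient has weight $1$. Inertia along the boundary has weight $2$.

Write $\gamma_j$ for the lower central series of $\Pi_i$. Then $I_i/\gamma_2$ has weight $2$. The group $\gamma_j/\gamma_{j+1}$ is a quotient of $(\Pi_i^{\rm ab})^{\otimes j}$, so it has weights $\ge j$. The group $W_i/\gamma_3$ is a quotient of $\Pi_i^{\rm ab}\otimes(I_i/\gamma_2)$, so it has weights $\ge3$. Thus $W_i$ and $I_i$ have filtrations of bounded length whose abelian quotients have weights $\ge3$ and $\ge2$ respectively.

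For (1), let $\mathcal K\subseteq\mathcal K'$ be the kernels of the maps from $\pi_1(U')$ to $\prod\Pi_i$ and $\prod\Pi_i/W_i$. Take their images in the largest abelian pro-$\ell$ quotient of $\pi_1(U')$. The group $\operatorname{im}\mathcal K'/\operatorname{im}\mathcal K$ has weights in $\{1,2\}$. It is also a quotient of $\mathcal K'/\mathcal K\subseteq\prod W_i$, so it has weights $\ge3$. It is therefore killed by a fixed integer, which proves (1).

For (2), use $I_i$ in place of $W_i$, and take images in the largest abelian pro-$\ell$ quotient of $\pi_1(X)$. The weights are now $1$ on one side and $\ge2$ on the other. ∎

**Lemma 6.4.** *For each projective model there is $m\geq 1$, independent of $\ell$, with the following property. For every admissible $\chi$ there is $\theta\in\Theta$, with a positive power in $k(X)$, such that $m\chi-\chi_\theta$ is unramified on $X$.*

*Proof.* We freely multiply $\chi$, and the objects derived from it, by integers depending only on the model. Choose a generator of $\mathbb Z_\ell(1)$. It identifies $\mu_{\ell^\infty}$ with $\mathbb Q_\ell/\mathbb Z_\ell\subseteq\mathbb Q/R$. It also gives pro-$\ell$ inertia generators $\tau_Z$, defined up to conjugacy, with $\partial\chi=\sum_Z\chi(\tau_Z)Z$.

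*Step 1: splitting $\chi$ on commutators and inertia.* Let $\Pi$ be the largest pro-$\ell$ quotient of $\pi_1(U')$. Let $I$ be its closed normal subgroup generated by commutators and boundary inertia. By Lemma 6.3(1), we may assume that $\chi|_I$ factors through the image of $I$ in the abelian group $\prod I_i/W_i$. Extending it to that group gives
$$\chi|_I=\sum_i\psi_i\circ f_{i*},\qquad \psi_i:I_i/W_i\to\mathbb Q_\ell/\mathbb Z_\ell .$$
Each $\psi_i$ is invariant under conjugation. Define
$$d_i=\sum_{Z\subseteq Y_i\setminus V_i'}\psi_i(\tau_Z)\,Z,\qquad e_i(x,y)=\psi_i([x,y]).$$
Then $e_i$ is an alternating bilinear form on $\Pi_i/I_i$. After a fixed multiplication it factors through the Tate module $T_\ell A_i$, and so defines a class in $H^2(A_i,\mathbb Q_\ell/\mathbb Z_\ell)$. Since $\chi$ kills commutators and $\Pi$ maps onto $T_\ell A$,
$$\sum_i\alpha_i^*e_i=0. \tag{1}$$

Let $Z'$ be a boundary component of $X$. By Abhyankar's lemma, $f_{i*}\tau_{Z'}$ is a product of conjugates of the elements $\tau_Z^{m_Z}$, where $m_Z$ is the multiplicity of $Z'$ in $f_i^*Z$. Hence
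$$\partial\chi=\sum_if_i^*d_i. \tag{2}$$

*Step 2: testing on curves.* Let $C\to Y_i$ be a map from a smooth projective curve whose image meets $V_i'$. The pro-$\ell$ fundamental group of the preimage of $V_i'$ has the standard presentation, obtained from the topological one by lifting to characteristic zero [SGA1, XIII.2.12]. Its relation is
$$\prod_j[x_j,y_j]\prod_c\tau_c=1,$$
where $c$ runs over the punctures and $\sum x_j\wedge y_j$ represents the fundamental class of $C$. Apply $\psi_i$ and use Abhyankar's lemma again. After fixing one universal sign in the identification of forms with cohomology classes, we obtain
$$\langle e_i,a_{i*}[C]\rangle=d_i\cdot C. \tag{3}$$

For a smooth projective variety $Y$, let $\mathrm{Num}_1(Y)$ be the lattice of $1$-cycles modulo numerical equivalence, and let $\Lambda(Y)$ be its dual lattice. Thus $\Lambda(Y)\otimes\mathbb Q=\mathrm{NS}(Y)\otimes\mathbb Q$.

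On an abelian variety of dimension $g$, a numerically trivial $1$-cycle has zero class in integral $\ell$-adic cohomology. Indeed, the Fourier correspondence induces an isomorphism from $H^{2g-2}$ to $H^2$ of the dual variety, with $\mathbb Q_\ell$-coefficients. It takes the cycle to a numerically trivial $\mathbb Q$-divisor, whose class is zero. The integral cohomology is torsion-free, so the claim follows.

Therefore pairing with $e_i$ defines an element $\bar e_i\in\Lambda(A_i)\otimes\mathbb Q/R$.

*Step 3: lifting to line bundles.* Let $\mathcal D_i$ be the lattice of boundary divisors of $Y_i$. Consider the map of lattices
$$\Phi:\bigoplus_i\bigl(\Lambda(A_i)\oplus\mathcal D_i\bigr)\to\Lambda(A)\oplus\bigoplus_i\Lambda(Y_i),\qquad
(\xi_i,D_i)_i\mapsto\Bigl(\sum_i\alpha_i^*\xi_i,\ \bigl(a_i^*\xi_i-[D_i]\bigr)_i\Bigr).$$
It depends only on the model. By the moving lemma, curves meeting $V_i'$ generate $\mathrm{Num}_1(Y_i)$. So (1) and (3) show that $(\bar e_i,d_i)_i$ lies in $\ker(\Phi\otimes\mathbb Q/R)$. By Smith normal form, after a fixed multiplication it lifts to $\ker(\Phi\otimes\mathbb Q)$.

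Clearing denominators gives an integer $r\ge1$, bundles $\mathcal M_i\in\operatorname{Pic}A_i$ and divisors $D_i$ on $Y_i$ such that:

* $D_i/r\equiv d_i$ modulo $R$;
* $\mathcal O(D_i)$ is algebraically equivalent to $a_i^*\mathcal M_i$;
* $\bigotimes\alpha_i^*\mathcal M_i$ is numerically trivial.

Twist $\mathcal M_i$ by an element of $\operatorname{Pic}^0A_i$ so that $\mathcal O(D_i)\cong a_i^*\mathcal M_i$.

Let $B$ be the image of $A$ in $\prod A_i$. The bundle $(\boxtimes\mathcal M_i)|_B$ is numerically trivial, so it lies in $\operatorname{Pic}^0B$. The divisible group $\prod\operatorname{Pic}^0A_i$ maps onto $\operatorname{Pic}^0B$. We can therefore make this bundle trivial by replacing $\mathcal M_i$ with $\mathcal M_i\otimes\eta_i^r$ for suitable $\eta_i\in\operatorname{Pic}^0A_i$. Add to $D_i$ a divisor of $a_i^*\eta_i$ multiplied by $r$. This does not change $D_i/r$ modulo $R$.

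Lemma 3.1 now gives $\theta_0\in\Theta\cap k(X)$ with divisor $\sum f_i^*D_i$. Let $\theta$ be an $r$-th root of $\theta_0$. Then $\partial\chi_\theta=\sum f_i^*d_i=\partial\chi$ by (2). ∎

*Proof of (∗).* It suffices to treat characters $\chi$ of $G/N$ of $\ell$-power order, with all choices of $m$ and $F'$ independent of $\ell$.

On $U$, the divisor $\partial\chi$ has no horizontal component. By (M1) it equals $\sum f_i^*D_i/\ell^s$ for some $s$ and some divisors $D_i$ on $V_i$. By (M2), choose $h_i\in F_i^\times$ with $\operatorname{div}h_i\equiv D_i$ modulo $\ell^s$. Subtracting the characters of the $h_i^{1/\ell^s}\in H$, we may assume that $\chi$ is unramified on $U$.

Lemmas 6.2 and 6.4 give a fixed $X$, a fixed $m$, and some $\theta\in\Theta$ such that $\chi'=m\chi-\chi_\theta$ is unramified on $X$. The field $k(X)$ is a level of $K\cdot k(X)$. Since $\theta\in K_0$, the character $\chi'$ kills the group $N$ of this level. Since $X$ is proper, $\chi'$ is unramified on every smooth model of every finite extension of $k(X)$.

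Apply Lemmas 6.2 and 6.3(2), at the level $k(X)$, to the primary components of $\chi'$. Over a fixed finite extension $F'$, a fixed multiple of each component factors through a subgroup of the abelian group $\prod\Pi_i/I_i$ of the new model. It extends to that product, so it is the character of an element of $H$. This proves (∗), and Proposition 3.3 gives Theorem A(b). ∎

## 7. Proof of Theorem A(c)

Let $L_i$ be the algebraic closure of $S_i$, where $S=\bigcup S_i$ is algebraically independent, and let $K=K_0(\mathbf z)^{\rm per}$. We prove that $K^\times/H$ is free by induction on $\kappa=|S|$, for all $n$ at once. If $S$ is finite, then $K$ is countable and [BZ, Proposition 2.5] applies.

Otherwise choose a finite $S^0\subseteq S$ such that $S\setminus S^0=\{t_\beta:\beta<\kappa\}$ is algebraically independent over $S^0\cup\mathbf z$. Put $S^\gamma=S^0\cup\{t_\beta:\beta<\gamma\}$. Define $L_i^\gamma$, $H^\gamma$ and $K^\gamma$ using the sets $S_i\cap S^\gamma$ and the same tuple $\mathbf z$.

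Fix $\gamma<\kappa$, and write $t=t_\gamma$ and $C=\overline{K^\gamma}$. Embed $\overline{C(t)}$ over $C(t)$ in the Hahn series field $C((t^{\mathbb Q}))$. The subfield $L_i^\gamma((t^{\mathbb Q}))$ is algebraically closed, so it contains $L_i^{\gamma+1}$. Hence $K^{\gamma+1}$ lies in the perfect field $K^\gamma((t^{\mathbb Q}))$. It follows that
$$K^{\gamma+1}\cap C=K^\gamma,\qquad H^{\gamma+1}\cap K^\gamma=H^\gamma,$$
the second equality by taking leading coefficients.

So the modules $M^\gamma=(K^\gamma)^\times/H^\gamma$ form a continuous chain with union $K^\times/H$, and
$$M^{\gamma+1}/M^\gamma\hookrightarrow (K^{\gamma+1}C)^\times/H^{\gamma+1}C^\times .$$
The $n+1$ fields $L_1^{\gamma+1},\dots,L_n^{\gamma+1},C$ are from an independent system of size less than $\kappa$: add to $S^{\gamma+1}$ a transcendence basis of $\mathbf z$ over $S^0$. By induction the module on the right is free, and so is $M^0$. Hence $K^\times/H$ is free. Its divisible subgroup $\Theta/H$ is then trivial. ∎

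## 8. Proofs of Corollary B and Theorem C

*Proof of Corollary B.* Suppose that $\mathbf b$ is independent over $\Theta\,\mathbf a^{\mathbb Q}$. Replace $\mathbf a$ by a maximal subtuple independent over $\Theta$. This changes neither $\Theta\,\mathbf a^{\mathbb Q}$ nor $K_0(\mathbf a^{\mathbb Q})$. Now $\mathbf c=(\mathbf a,\mathbf b)$ is independent over $\Theta$. Let $s$ be its length, and put $K=K_0(\mathbf c)^{\rm per}$.

By Theorem A, the span of $\mathbf c$ in $K^\times/\Theta$ has finite index $m$ in its pure hull. So if $r$ is invertible in $K$ and $\prod c_j^{e_j}$ is an $r$-th power in $K$, then $r$ divides every $me_j$. Put $\mathbb T=\varprojlim\mu_r$. By Kummer duality, the image of the Kummer map $\operatorname{Aut}(\overline K/K)\to\mathbb T^s$ of $\mathbf c$ contains $m\mathbb T^s$.

Two division systems below $\mathbf b$ with the same $m$-th roots differ by a tuple from $m\mathbb T$. So some automorphism fixing $K$ and $\mathbf a^{\mathbb Q}$ takes one to the other.

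Conversely, suppose that $\prod b_j^{e_j}\in\Theta\,\mathbf a^{\mathbb Q}$ with, say, $e_1\ne0$. All roots of this element lie in $K_0(\mathbf a^{\mathbb Q})$. Given $m$, choose a prime $\ell\ne p$ not dividing $me_1$. Multiply the chosen roots of $b_1$ by a generator of $\mathbb Z_\ell(1)\subseteq\mathbb T$. This preserves $\mathbf b^{1/m}$ but changes the element $\prod b_j^{e_j/\ell}$ of $K_0(\mathbf a^{\mathbb Q})$. So the two systems are not conjugate. ∎

*Proof of Theorem C(1).* Given $\theta\in\Theta$, choose a datum with value $\theta$ and with $\dim B$ minimal. We may assume that $B$ projects onto each $A_i$. Let $v_i$ be the natural map from $A_i$ to $A'=(\prod A_j)/B$. Then $\sum v_i(P_i)=0$, so each $v_i(P_i)$ lies in $A'(k)$.

If some $v_i\ne0$, then $P$ lies in a translate by a $k$-point of a proper abelian subvariety of $B$. Translating the datum contradicts minimality. So $B=\prod A_i$, each $\mathcal M_i$ is trivial, and $\theta\in H$.

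A single field is not linked. For $n=2$, the equation $P_1=-P_2$ forces both points into $A(L_1\cap L_2)=A(k)$. ∎

For the other parts we need one observation.

> **(N)** If $F$ is a level and $g\in F\cap H$, then $g^d=\prod h_i$ for some $d\ge1$ and $h_i\in F_i^\times$.

To see this, write $g$ as a product of elements of the $L_i$, and take norms from a finite normal extension of $F$ containing the factors. Each $L_i$ is stable under conjugation over $F$.

*Proof of Theorem C(2).* Here $n\geq 3$. Let $\sum P_i=0$ in $A$, with $P_1\notin A(k)$, say. Choose a level over which the $P_i$ are rational, an open model as in Lemma 6.1, and a projective model above it. The point $P_i$ defines morphisms $V_i\to A$ and $Y_i\to A$, since these varieties are smooth.

Let $B\subseteq A^n$ be the kernel of the sum map. For $\mathcal M\in\operatorname{Pic}^0A$, the bundle $\mathcal M^{\boxtimes n}$ is the pullback of $\mathcal M$ by the sum map, so it is trivial on $B$. Choose the $s_i$ rational over $F_i$. We get a value $\theta_{\mathcal M}\in F^\times$ whose divisor on $U$ is $\sum f_i^*\operatorname{div}s_i$. The map $\mathcal M\mapsto\theta_{\mathcal M}H$ is a homomorphism to $\Theta/H$.

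Suppose that $\theta_{\mathcal M}\in H$. By (N), (M1) and Lemma 6.1, $d\operatorname{div}s_1=\operatorname{div}h_1$ on $V_1$. So a multiple of $P_1^*\mathcal M\in\operatorname{Pic}Y_1$ is supported on $Y_1\setminus V_1'$. The kernel of our homomorphism therefore has image of finite rank in $\operatorname{Pic}Y_1$.

On the other hand, $P_1$ is nonconstant. So the image of $\operatorname{Pic}^0A$ in $\operatorname{Pic}Y_1$ is the group of $k$-points of a nonzero abelian variety. Since $k$ is algebraically closed and not algebraic over a finite field, this group has infinite rank [FJ, Theorem 10.1]. Hence the divisible torsion-free group $\Theta/H$ has infinite rank. ∎

*Proof of Theorem C(3).* Let $E$ be the elliptic curve $y^2=x^3+x+1$, with origin $O$, and let $Q=(0,1)$. Since $x(2Q)=1/4$, the Nagell–Lutz theorem shows that $Q$ has infinite order.

The points $P_i=(x_i,\lambda x_i+\nu)$ are collinear. The triple $P$ is a generic point over $\overline{\mathbb Q}$ of the abelian surface $B=\{P_1+P_2+P_3=0\}\subseteq E^3$. Any two of the $P_i$ are independent, so $k=\overline{\mathbb Q}$. The field $F=k(B)$ is a level of $K_0$, with $F_i=k(P_i)$.

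The constant term of the cubic gives $(\nu-1)(\nu+1)=x_1x_2x_3$. The divisor of this function on $B$ is
$$\sum_i\mathrm{pr}_i^*\bigl([Q]+[-Q]-2[O]\bigr).$$
The functions $\nu-1$ and $\nu+1$ have the same poles, and $\nu=\pm1$ along $\mathrm{pr}_i^{-1}(\pm Q)$. Therefore
$$\operatorname{div}(\nu-1)=\sum_i\mathrm{pr}_i^*\bigl([Q]-[O]\bigr).$$
So $\nu-1$ is the value of a theta datum with $\mathcal M_i=\mathcal O([Q]-[O])$. By Lemma 2.1, all its roots lie in $K_0$.

If a positive power of $\nu-1$ lay in $H$, then (N) would give $(\nu-1)^d=\prod h_i(P_i)$ with $h_i\in k(E)^\times$. Fibres of different projections have no common component, so $\operatorname{div}h_1=d([Q]-[O])$. Then $dQ=O$, a contradiction. ∎

*The last assertion of Theorem C.* For $n\le2$, use Corollary B and part (1). For $n\ge3$, take $k=\overline{\mathbb Q}$ or $k=\overline{\mathbb F_p(t)}$. Let $P_1,P_2$ be independent generic points of an elliptic curve over $k$, and let $P_3=-P_1-P_2$. Put $L_i=\overline{k(P_i)}$ for $i\le3$ and $L_i=k$ for $i>3$. By part (2) and Corollary B, (FD) fails. ∎

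**Remark.** Finite transcendence degree is needed even for two fields. Let $t,y_1,y_2,\dots$ be algebraically independent over $\mathbb Q$. Let $L_1$ be the algebraic closure of the $y_j$, and $L_2$ that of the $z_j=y_j+t^{1/j}$. Then all roots of $t$ lie in $L_1L_2$.

Suppose that $t=h_1h_2$ with $h_i\in L_i$, and write $dh_2/h_2=\sum c_j\,dz_j$. Compare coefficients in $dt/t=dh_1/h_1+dh_2/h_2$, using the basis $dt/t,dy_1,dy_2,\dots$. This gives $c_j\in L_1$ and $\sum c_jt^{1/j}/j=1$, which is impossible because $t$ is transcendental over $L_1$. So $t\notin H=\Theta$.
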